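\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Dist}{Dist}
\DeclareMathOperator{\Csp}{CSP}
\DeclareMathOperator{\suc}{succ}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\Max}{Max}
\newcommand{\maxd}{\max\nolimits_d}
\newcommand{\mind}{\min\nolimits_d}

\title{A Short Proof of the Classification of\\
Distance Constraint Satisfaction Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bodirsky, Dalmau, Martin, Mottet, and Pinsker classified the constraint
satisfaction problems of locally finite structures that are first-order
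definable over the integers with successor. Such a structure is
homomorphically equivalent to a finite one, or has an NP-complete CSP, or is
homomorphically equivalent to a structure with a modular max or modular min
polymorphism and has a CSP in P. We give a short and elementary proof of this
theorem. It uses neither universal algebra nor saturated models, and the only
hardness results it needs are those for 3-SAT and 3-colorability.
\end{abstract}

\section{Introduction}

Many computational problems ask for an assignment of values to variables that
meets constraints of a few fixed kinds. The permitted kinds can be collected in
a structure $\Gamma$ with a finite relational signature, the \emph{template}.
The \emph{constraint satisfaction problem} $\Csp(\Gamma)$ then asks whether a
given conjunction of atomic formulas is satisfiable in $\Gamma$. For finite
templates this problem is in P or NP-complete~\cite{Bulatov,Zhuk}. For infinite
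templates there is no such dichotomy in general~\cite{BodirskyGrohe}, so one
studies particular classes.

A \emph{distance CSP} is the CSP of a locally finite template that is
first-order definable in $(\Z;\suc)$, where $\suc=\{(x,x+1)\mid x\in\Z\}$. For
instance, constraints of the form $y-x\in\{1,3\}$ give a distance CSP in P,
while constraints of the form $|y-x|\in\{2,4\}$ express 3-colorability. The
subject of this paper is the following classification.

\begin{Theorem}[Bodirsky, Dalmau, Martin, Mottet, and Pinsker~\cite{BDMMP}]
\label{thm:main}
Every locally finite structure $\Gamma$ of finite relational signature that is
first-order definable in $(\Z;\suc)$ has at least one of the following
properties.
\begin{itemize}
\item Some endomorphism of $\Gamma$ has finite range, and
$\Csp(\Gamma)$ is the CSP of a finite structure.
\item $\Csp(\Gamma)$ is NP-complete.
\item $\Csp(\Gamma)$ is in P, and $\Gamma$ is homomorphically equivalent to a
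structure that is first-order definable in $(\Z;\suc)$ and has a modular max or
a modular min as a polymorphism.
\end{itemize}
\end{Theorem}

The proof in~\cite{BDMMP} first reduces the problem to templates in which
$\suc$ has a primitive positive definition. It then analyzes binary relations,
and after them relations that are not 2-decomposable. It invokes the theorem of
Hell and Ne\v{s}et\v{r}il~\cite{HN}, the existence of weak near-unanimity
polymorphisms~\cite{BJK,MM}, and a sampling theorem~\cite{BMT}. Bodirsky,
Martin, and Mottet~\cite{BMM} extended the classification to all first-order
reducts of $(\Z;<)$. Recently Pieper~\cite{Pieper} gave a self-contained proof
of that extension, which corrects errors in~\cite{BMM}, solves the tractable
cases not coming from finite templates by a single algorithm, and considerably
shortens the reduction to templates with $\suc$. Both papers work in a
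saturated elementary extension of the template.

We keep the overall plan of~\cite{BDMMP}, but need none of the tools just
listed. Two arguments account for most of the savings.
\begin{itemize}
\item We consider all endomorphisms at once and ask which distances they can
turn into which others. Some endomorphism makes all distances in its range
\emph{recurrent} for this process. If there are finitely many recurrent
distances, its range is finite. Otherwise its range is a subgroup of $\Z$ on
which all endomorphisms are isometries. No induction on templates is needed
(Section~\ref{sect:endos}).
\item If a relation is not preserved by the appropriate modular max, then two
\emph{closest} tuples witnessing this yield an AND gate, by a single formula
that works in every arity. A failure of modular min likewise yields an OR gate,
and the two gates encode 3-SAT. This replaces both the hardness proofs for
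binary relations and the algebraic treatment of higher arities
(Section~\ref{sect:class}).
\end{itemize}

Several ingredients are taken from earlier work. The sign and telescoping
arguments in Lemma~\ref{lem:rigid}, the compactness argument of
Section~\ref{sect:succ}, and the use of sums and intersections of translates in
Lemma~\ref{lem:step} are adapted from~\cite{BDMMP}. Treating pairs one at a
time, as in Lemma~\ref{lem:merge}, is familiar from synchronizing automata and
is also done in~\cite{BDMMP}. The closest recent counterparts of
Sections~\ref{sect:endos} and~\ref{sect:succ} are Lemma~10, Proposition~11, and
Lemma~12 of~\cite{Pieper}. (Our comparison with~\cite{Pieper} covers only the
framework used there to define $\suc$; we claim no priority over the later
sections of that paper.) The algorithm in Section~\ref{sect:modular} is that of
Jeavons and Cooper for max-closed constraints~\cite{JC}. They also showed that
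adding any other relation to the class of all max-closed relations causes
NP-hardness; see~\cite[Section~7]{BodMam} for a short semilinear version. In
our setting only constraints on differences are at hand, and the choice of a
closest pair is what makes these sufficient.

\section{Preliminaries}\label{sect:prelims}

Signatures are finite and relational, and $\Gamma[V]$ is the substructure of
$\Gamma$ induced on $V$. Operations, congruences, and the order $\leq$ are
applied to tuples coordinatewise. A binary operation $f$ \emph{preserves}
$\Gamma$, or is a \emph{polymorphism} of $\Gamma$, if $f(a,b)\in R$ for all
relations $R$ of $\Gamma$ and all $a,b\in R$. Two structures are
\emph{homomorphically equivalent} if each has a homomorphism to the other. They
then have the same CSP, and if one has an endomorphism of finite range, so does
the other.

A formula is \emph{primitive positive (pp)} if it is built from atomic
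formulas, including equalities, by conjunction and existential quantification.
If all relations of $\Delta$ are pp-definable in $\Gamma$, then substituting the
definitions reduces $\Csp(\Delta)$ to $\Csp(\Gamma)$ in polynomial time. For
$S\subseteq\Z$ we put
\[
\Diff_S=\{(x,y)\mid y-x\in S\},\qquad \Dist_S=\{(x,y)\mid |y-x|\in S\}.
\]

In the \emph{Gaifman graph} of $\Gamma$, two elements are adjacent if they occur
together in a tuple of some relation. We call $\Gamma$ \emph{locally finite} or
\emph{connected} if this graph is. We will use the hypothesis of
Theorem~\ref{thm:main} only in the following form.

\begin{Definition}
A structure with domain $\Z$ is a \emph{distance template} if its relations are
invariant under translations and there is an integer $D$ such that any two
entries of a tuple in one of its relations differ by at most $D$.
\end{Definition}

These are exactly the locally finite structures that are first-order definable
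in $(\Z;\suc)$. Indeed, definable relations are invariant under translations,
which are automorphisms of $(\Z;\suc)$, and a bound on the absolute values of
the neighbors of $0$ serves as $D$. Conversely, each relation of a distance
template consists of the translates of finitely many tuples, and so is
definable.

Let $\Gamma$ be a distance template. In an instance of $\Csp(\Gamma)$ we may
remove equalities by identifying variables, and we may treat the connected
components of the instance separately. If a connected instance with variables
$x_1,\dots,x_n$ has a solution, then it has one with $x_1=0$, and all values of
such a solution lie in $\{-nD,\dots,nD\}$. In particular, $\Csp(\Gamma)$ is in
NP.

For $q\geq1$, let $\Gamma/q$ be the distance template in which each relation $R$
is replaced by $\{a\mid qa\in R\}$. The map $x\mapsto qx$ is an isomorphism from
$\Gamma/q$ to $\Gamma[q\Z]$.

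\paragraph{Convention.} Throughout, $\Gamma$ is a distance template with bound
$D$, and $V_n=\{-n,\dots,n\}$.

\section{Endomorphisms}\label{sect:endos}

This section is devoted to the following statement, whose proof follows three
lemmas.

\begin{Theorem}\label{thm:endos}
If $\Gamma$ has no endomorphism of finite range, then it is homomorphically
equivalent to a connected distance template all of whose endomorphisms have the
form $x\mapsto x+c$ or $x\mapsto -x+c$.
\end{Theorem}

We first reduce to connected $\Gamma$. By translation invariance, the component
of $0$ in the Gaifman graph is a subgroup $g\Z$ with $g\geq 0$, and the other
components are its cosets. If $g=0$, then all tuples in the relations are
constant and $x\mapsto0$ is an endomorphism. If $g\geq1$, then $\Gamma/g$ is
connected, and $x\mapsto\lfloor x/g\rfloor$ and $x\mapsto gx$ show that it is
homomorphically equivalent to $\Gamma$. \emph{For the rest of this section we
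therefore assume that $\Gamma$ is connected.}

\begin{Lemma}\label{lem:compact}
\begin{enumerate}
\item[(i)] There is an $L$ such that $|e(x+1)-e(x)|\leq L$ for all
endomorphisms $e$ and all $x$.
\item[(ii)] Every sequence of homomorphisms $f_n\colon\Gamma[V_n]\to\Gamma$ with
$f_n(0)=0$ has a subsequence that converges pointwise to an endomorphism.
\end{enumerate}
\end{Lemma}

\begin{proof}
For each $x$ fix a path from $0$ to $x$ in the Gaifman graph, and let $\ell(x)$
be its length. A homomorphism maps adjacent elements to elements at distance at
most $D$. Translating the path from $0$ to $1$ thus gives (i) with
$L=D\ell(1)$. For (ii), we have $|f_n(x)|\leq D\ell(x)$ as soon as $V_n$ contains
the tuples that witness the edges of the path to $x$. By a diagonal argument,
there is a subsequence along which $f_n(x)$ is eventually constant for every
$x$. The limit agrees with some $f_n$ on any given finite set, so it is an
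endomorphism.
\end{proof}

For integers $k,l\geq0$, write $k\to l$ if some endomorphism maps some pair at
distance $k$ to a pair at distance $l$. Composing with a translation, we can
then do this to \emph{any} given pair at distance $k$. Hence $\to$ is reflexive
and transitive. The set $O(k)=\{l\mid k\to l\}$ is finite, since $k\to l$
implies $l\leq Lk$.

\begin{Definition}
A number $k$ is \emph{recurrent} if $k\to l$ implies $l\to k$. The set of
recurrent numbers is denoted by $U$.
\end{Definition}

Every $O(k)$ contains a recurrent number, namely any $l\in O(k)$ for which
$O(l)$ has minimal size. If $k\in U$ and $k\to l$, then $l\in U$ and
$O(l)=O(k)$. So the sets $O(k)$ with $k\in U$ partition $U$ into finite
\emph{classes}.

\begin{Lemma}\label{lem:merge}
There is an endomorphism $r$ with $r(0)=0$ and $|r(x)-r(y)|\in U$ for all $x,y$.
\end{Lemma}

\begin{proof}
Any pair can be mapped by an endomorphism to a pair at recurrent distance, and
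its distance stays recurrent under all further endomorphisms. Treating the
pairs from $V_n$ one after another and composing, we obtain an endomorphism
$f_n$ with $|f_n(x)-f_n(y)|\in U$ for all $x,y\in V_n$. After a translation,
$f_n(0)=0$. Now apply Lemma~\ref{lem:compact}(ii).
\end{proof}

\begin{Lemma}\label{lem:rigid}
Suppose that $U$ is infinite. Then there is a $q\geq1$ with $U\subseteq q\Z$
such that every endomorphism $e$ has a sign $\varepsilon_e\in\{1,-1\}$ with
$e(qx)=e(0)+\varepsilon_e qx$ for all $x$.
\end{Lemma}

\begin{proof}
There are infinitely many classes, so the least element $k$ of one of them
exceeds $L$. Let $e$ be an endomorphism. The difference $e(x+k)-e(x)$ has
absolute value at least $k$, and it changes by at most $2L<2k$ when $x$ increases
by one. So it has a constant sign $\varepsilon_e$, and
\begin{equation}\label{eq:lower}
\varepsilon_e\big(e(x+k)-e(x)\big)\geq k\qquad\text{for all }x.
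\end{equation}
Now let $p$ be the greatest element of an arbitrary class. Then
\begin{equation}\label{eq:upper}
\varepsilon_e\big(e(x+p)-e(x)\big)\leq p\qquad\text{for all }x.
\end{equation}
Going from $x$ to $x+pk$ in $p$ steps of length $k$, and again in $k$ steps of
length $p$, we get
\[
pk\leq\varepsilon_e\big(e(x+pk)-e(x)\big)\leq kp .
\]
Hence \eqref{eq:upper} is an equality. In other words, $p$ lies in
\[
H=\{t\in\Z\mid e(x+t)=e(x)+\varepsilon_e t
\text{ for all endomorphisms $e$ and all $x$}\}.
\]
It follows that the class $O(p)$ equals $\{p\}$. As the class was arbitrary,
$U\subseteq H$. Finally, $H$ is an infinite subgroup of $\Z$, so $H=q\Z$ for some
$q\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:endos}]
Take $r$ from Lemma~\ref{lem:merge}. Its range is infinite and $|r(x)|\in U$ for
all $x$, so $U$ is infinite. Take $q$ from Lemma~\ref{lem:rigid}. Then $r$ maps
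$\Z$ into $q\Z$, and $r(qx)=\varepsilon_r qx$. Thus $x\mapsto r(x)/q$ is a
surjective homomorphism from $\Gamma$ to $\Gamma/q$. Consequently $\Gamma/q$ is
connected and homomorphically equivalent to $\Gamma$.

If $h$ is an endomorphism of $\Gamma/q$, then $e(x)=q\,h(r(x)/q)$ defines an
endomorphism of $\Gamma$, and
$h(\varepsilon_r x)=e(qx)/q=h(0)+\varepsilon_e x$. So $h$ has the required form.
\end{proof}

\section{Definability of Successor}\label{sect:succ}

For the templates produced by Theorem~\ref{thm:endos}, everything depends on
whether the reflection $x\mapsto-x$ is an endomorphism.

\begin{Theorem}\label{thm:succ}
Let $\Gamma$ be connected, and let all its endomorphisms have the form
$x\mapsto\pm x+c$. Then $\suc$ is pp-definable in $\Gamma$, or $\Csp(\Gamma)$ is
NP-hard.
\end{Theorem}

\begin{proof}
Fix $k\geq1$, and let $W$ be the set of values $e(k)$, where $e$ ranges over the
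endomorphisms with $e(0)=0$. We claim that $\Diff_W$ is pp-definable. For
$n\geq k$, take a variable $x_v$ for each $v\in V_n$, form the conjunction of
all atomic formulas that hold in $\Gamma[V_n]$, and existentially quantify all
variables except $x_0$ and $x_k$. This pp-formula defines $\Diff_{S_n}$, where
\[
S_n=\{f(k)\mid f\colon\Gamma[V_n]\to\Gamma\text{ a homomorphism with }f(0)=0\}
\supseteq W .
\]
If $S_n\neq W$ for all $n$, then Lemma~\ref{lem:compact}(ii) yields an
endomorphism $e$ with $e(0)=0$ and $e(k)\notin W$, which is absurd. This proves
the claim.

If $x\mapsto-x$ is not an endomorphism, then $W=\{k\}$, and $k=1$ gives $\suc$.
Otherwise $W=\{k,-k\}$. Then $\Dist_{\{1\}}$ and $\Dist_{\{3\}}$ are
pp-definable, and so is their composition $\Dist_{\{2,4\}}$. The graph
$(\Z;\Dist_{\{2,4\}})$ contains the triangle $\{0,2,4\}$ and is properly colored
by residues modulo $3$. So its CSP is 3-colorability, which is
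NP-hard~\cite{GJ}.
\end{proof}

\section{Tractability of Modular Max}\label{sect:modular}

\begin{Definition}[\cite{BDMMP}]
Let $d\geq1$. If $x\equiv y \pmod d$, put $\maxd(x,y)=\max(x,y)$ and
$\mind(x,y)=\min(x,y)$. Otherwise put $\maxd(x,y)=\mind(x,y)=x$. The operations
$\maxd$ and $\mind$ are called a \emph{modular max} and a \emph{modular min},
respectively.
\end{Definition}

The \emph{mirror image} of $\Gamma$ is obtained by negating all tuples in all
relations. It is isomorphic to $\Gamma$, and it is preserved by $\maxd$ if and
only if $\Gamma$ is preserved by $\mind$.

\begin{Theorem}\label{thm:tractable}
If $\maxd$ or $\mind$ preserves $\Gamma$, then $\Csp(\Gamma)$ is in P.
\end{Theorem}

\begin{proof}
Passing to the mirror image if necessary, assume that $\maxd$ preserves
$\Gamma$. Observe that two tuples $a,b$ of a relation $R$ that are congruent
modulo $d$ in one coordinate are congruent in all coordinates. For if
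$a_i\equiv b_i$ and $a_j\not\equiv b_j$, then for large $t$ the tuple
$\maxd(a,b+(td,\dots,td))\in R$ has the entries $b_i+td$ and $a_j$, which differ
by more than $D$.

Given a connected instance with variables $x_1,\dots,x_n$, we establish arc
consistency. Start with the lists $A(x_1)=\{0\}$ and $A(x_i)=V_{nD}$ for $i>1$.
For a constraint $R(y_1,\dots,y_m)$, let
\[
Q=R\cap\big(A(y_1)\times\dots\times A(y_m)\big),
\]
and delete from each $A(y_i)$ the values that are not the $i$-th entry of a
tuple in $Q$. Repeat this until no constraint causes a deletion. This takes
polynomial time, because the arities are bounded and the lists have size
$O(n)$. No value of a solution with $x_1=0$ is ever deleted, so we may reject if
a list becomes empty.

Suppose that no list is empty at the end. Then for every constraint, $Q$
projects onto each $A(y_i)$. By the observation above, if one of these lists
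lies within a residue class modulo $d$, then each of them does. Starting from
$A(x_1)$ and using connectivity, we see that every list lies within a residue
class. So $\maxd$ acts on each $Q$ as $\max$, and $Q$ is closed under $\max$. It
therefore contains the maximum of all its tuples, which is
$(\max A(y_1),\dots,\max A(y_m))$. Hence $x\mapsto\max A(x)$ is a solution.
\end{proof}

\section{Classification}\label{sect:class}

It remains to treat the templates in which $\suc$ is pp-definable, and we assume
in this section that $\Gamma$ is one of them, except in the final proof.

\begin{Theorem}\label{thm:class}
If $\suc$ is pp-definable in $\Gamma$, then $\Gamma$ is preserved by a modular
max or a modular min, or $\Csp(\Gamma)$ is NP-hard.
\end{Theorem}

We begin by finding the modulus. Let $\cS$ be the family of finite sets
$S\subseteq\Z$ such that $\Diff_S$ is pp-definable in $\Gamma$. It contains all
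singletons, and if it contains $S$ and $T$, then it also contains $-S$,
$S\cap T$, and $S+T=\{s+t\mid s\in S,\ t\in T\}$. Therefore the union of those
members of $\cS$ that contain $0$ is a subgroup $d\Z$, with $d\geq0$. Since
$\cS$ is closed under translation, any two elements of a member of $\cS$ differ
by a multiple of $d$. For every relation $R$ of $\Gamma$ and all coordinates
$i,j$, the set $\{a_j-a_i\mid a\in R\}$ belongs to $\cS$. Hence
\begin{equation}\label{eq:residues}
(a_j-b_j)-(a_i-b_i)\in d\Z\qquad\text{for all }a,b\in R\text{ and all }i,j.
\end{equation}
If $d=0$, this says that any two tuples of $R$ are translates of each other.
Then $\max(a,b)\in\{a,b\}$, so $\Gamma$ is preserved by $\max=\max_1$ and
Theorem~\ref{thm:class} holds. From now on let $d\geq1$. For $u\leq v$ with
$u\equiv v\pmod d$, write $[u,v]_d=\{u,u+d,\dots,v\}$.

\begin{Lemma}\label{lem:step}
All sets $[u,v]_d$ belong to $\cS$.
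\end{Lemma}

\begin{proof}
By closure under sums and translation, it suffices to show $\{0,d\}\in\cS$.
Choose $S\in\cS$ with $0,d\in S$, and $N\geq1$ with $S\subseteq[-Nd,Nd]_d$. The
sum $T\in\cS$ of $N$ copies of $S$ contains $[0,Nd]_d$. As $T$ is finite, this
progression extends to some $[u,v]_d\subseteq T$ with $u-d\notin T$ and
$v+d\notin T$; note that $v-u\geq Nd$. The set
\[
S'=S\cap\bigcap_{t\in[u,v-d]_d}(T-t)
\]
belongs to $\cS$ and contains $0$ and $d$. Let $s$ be any other element of $S$.
Put $t=v+d-s$ if $s\geq2d$, and $t=u-d-s$ if $s\leq-d$. In both cases
$t\in[u,v-d]_d$ and $s+t\notin T$, so $s\notin S'$. Thus $S'=\{0,d\}$.
\end{proof}

The two gates mentioned in the introduction are the relations
\begin{align*}
\Min&=\{(x,y,z)\mid |x-y|\in\{0,d\}\text{ and }z=\min(x,y)\},\\
\Max&=\{(x,y,z)\mid |x-y|\in\{0,d\}\text{ and }z=\max(x,y)\}.
\end{align*}

\begin{Lemma}\label{lem:gate}
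If $\maxd$ does not preserve $\Gamma$, then $\Min$ is pp-definable in $\Gamma$.
If $\mind$ does not preserve $\Gamma$, then $\Max$ is pp-definable in $\Gamma$.
\end{Lemma}

\begin{proof}
The second statement is the first one applied to the mirror image, which has the
same family $\cS$. For the first, let $R$ be a relation of $\Gamma$, of arity
$m$, and let $a,b\in R$ satisfy $\maxd(a,b)\notin R$. Since $\maxd(a,b)\neq a$,
the two tuples are congruent modulo $d$ in some coordinate, and
by~\eqref{eq:residues} in all. Thus
\[
a,b\in R,\qquad a\equiv b \pmod d,\qquad \max(a,b)\notin R .
\]
Among all pairs with these three properties, choose $a,b$ so that
$\|a-b\|=\sum_k|a_k-b_k|$ is minimal. Put
\[
B_k=[\min(a_k,b_k),\max(a_k,b_k)]_d,\qquad B=B_1\times\dots\times B_m .
\]
All tuples in $B$ are congruent modulo $d$, and every $c\in B$ satisfies
$\|a-c\|+\|c-b\|=\|a-b\|$.

\medskip\noindent
\emph{Claim. Every $c\in R\cap B$ satisfies $c\leq a$ or $c\leq b$.}

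Suppose that neither holds. As $c\neq b$, we have $\|a-c\|<\|a-b\|$, so
$a'=\max(a,c)$ is in $R$ by minimality. Moreover $a'\in B$, and $a'\neq a$
because $c\not\leq a$. Hence $\|a'-b\|<\|a-b\|$, and minimality gives
$\max(a',b)\in R$. But $\max(a',b)=\max(a,b)$, since $c\leq\max(a,b)$. This
contradiction proves the claim.

\medskip
Since $\max(a,b)$ is neither $a$ nor $b$, there are coordinates $i,j$ with
$a_i>b_i$ and $a_j<b_j$. Let $\phi(x,y,z)$ be the formula
\begin{multline*}
x-z\in\{0,d\}\;\wedge\;y-z\in\{0,d\}\;\wedge\\
\exists w_1,\dots,w_m\Big(R(w_1,\dots,w_m)\wedge\bigwedge_{k=1}^m w_k-z\in B_k
\;\wedge\; w_i-x\in B_i\;\wedge\; w_j-y\in B_j\Big).
\end{multline*}
By Lemma~\ref{lem:step}, $\phi$ is equivalent to a pp-formula. To determine the
relation it defines, we may translate so that $z=0$. Then $x,y\in\{0,d\}$, and
the witness $w$ has to lie in $R\cap B$. For $(x,y)=(0,0)$ and $(x,y)=(d,0)$ we
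can take $w=a$, and for $(x,y)=(0,d)$ we can take $w=b$. For $(x,y)=(d,d)$ we
would need $w_i\geq b_i+d$ and $w_j\geq a_j+d$, which the claim excludes. So
$\phi$ defines $\Min$.
\end{proof}

\begin{Example}
In $(\Z;\suc,\Diff_{\{0,1\}},\Diff_{\{0,2\}})$ we have $d=1$. The relation
$R=\Diff_{\{0,2\}}$ contains $a=(1,1)$ and $b=(0,2)$, but neither their maximum
$(1,2)$ nor their minimum $(0,1)$. Here $B=\{0,1\}\times\{1,2\}$ and
$R\cap B=\{a,b\}$, and this one pair provides both gates.
\end{Example}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
The case $d=0$ was settled above. Let $d\geq 1$, and suppose that neither
$\maxd$ nor $\mind$ preserves $\Gamma$. By Lemma~\ref{lem:gate}, both $\Min$ and
$\Max$ are pp-definable. We reduce from 3-SAT, which is NP-hard~\cite{GJ}.
Introduce variables $f$ and $t$ with the constraint $t-f=d$, and a variable
$x_\lambda$ for each literal $\lambda$. For each propositional variable $p$,
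impose
\[
\Min(x_p,x_{\neg p},f)\wedge\Max(x_p,x_{\neg p},t),
\]
which says that $\{x_p,x_{\neg p}\}=\{f,t\}$. Reading $t$ as true and $f$ as
false, the solutions of these constraints correspond, up to translation, to the
truth assignments. For each clause $\lambda\vee\mu\vee\nu$, take a new variable
$s$ and impose
\[
\Max(x_\lambda,x_\mu,s)\wedge\Max(s,x_\nu,t).
\]
This can be satisfied exactly when one of $x_\lambda,x_\mu,x_\nu$ equals $t$. So
the resulting instance is satisfiable if and only if the given formula is.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Section~\ref{sect:prelims}, $\Gamma$ is a distance template and
$\Csp(\Gamma)$ is in NP. If an endomorphism $e$ has finite range, then $\Gamma$
is homomorphically equivalent to the finite structure $\Gamma[e(\Z)]$, and the
first item holds. Otherwise, let $\Delta$ be the distance template given by
Theorem~\ref{thm:endos}. It is first-order definable in $(\Z;\suc)$ and
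homomorphically equivalent to $\Gamma$, so $\Csp(\Delta)=\Csp(\Gamma)$. If this
problem is NP-hard, the second item holds. If not, then $\suc$ is pp-definable
in $\Delta$ by Theorem~\ref{thm:succ}, a modular max or a modular min preserves
$\Delta$ by Theorem~\ref{thm:class}, and the problem is in P by
Theorem~\ref{thm:tractable}. This is the third item.
\end{proof}

\section{Concluding Remarks}

When~\cite{BDMMP} appeared, the complexity in the first case of
Theorem~\ref{thm:main} was open. Bulatov~\cite{Bulatov} and Zhuk~\cite{Zhuk}
have since proved that the CSP of every finite structure with a finite
relational signature is in P or NP-complete. The same therefore holds for every
distance CSP. Their theorem plays no role in the proof above.

Local finiteness is used in each part of our argument. It gives compactness in
Lemma~\ref{lem:compact}, the bounded lists of Section~\ref{sect:modular}, and
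the finiteness of the difference sets behind~\eqref{eq:residues}. We do not
obtain the more general classification of the reducts of $(\Z;<)$, for which we
refer to~\cite{BMM,Pieper}.

\begin{thebibliography}{99}

\bibitem{BDMMP}
M.~Bodirsky, V.~Dalmau, B.~Martin, A.~Mottet, and M.~Pinsker.
Distance constraint satisfaction problems.
\emph{Information and Computation}, 247:87--105, 2016. arXiv:1004.3842.

\bibitem{BodirskyGrohe}
M.~Bodirsky and M.~Grohe.
Non-dichotomies in constraint satisfaction complexity.
In \emph{Proceedings of ICALP}, pages 184--196, 2008.

\bibitem{BMT}
M.~Bodirsky, D.~Macpherson, and J.~Thapper.
Constraint satisfaction tractability from semi-lattice operations on infinite
sets. \emph{ACM Transactions on Computational Logic}, 14(4), 2013.

\bibitem{BodMam}
M.~Bodirsky and M.~Mamino.
Tropically convex constraint satisfaction. arXiv:1506.04184.

\bibitem{BMM}
M.~Bodirsky, B.~Martin, and A.~Mottet.
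Discrete temporal constraint satisfaction problems.
\emph{Journal of the ACM}, 65(2), 2018. arXiv:1503.08572.

\bibitem{Bulatov}
A.~A. Bulatov.
A dichotomy theorem for nonuniform CSPs.
In \emph{Proceedings of FOCS}, pages 319--330, 2017.

\bibitem{BJK}
A.~A. Bulatov, P.~Jeavons, and A.~Krokhin.
Classifying the complexity of constraints using finite algebras.
\emph{SIAM Journal on Computing}, 34:720--742, 2005.

\bibitem{GJ}
M.~R. Garey and D.~S. Johnson.
\emph{Computers and Intractability}. Freeman, 1979.

\bibitem{HN}
P.~Hell and J.~Ne\v{s}et\v{r}il.
On the complexity of $H$-coloring.
\emph{Journal of Combinatorial Theory, Series B}, 48:92--110, 1990.

\bibitem{JC}
P.~G. Jeavons and M.~C. Cooper.
Tractable constraints on ordered domains.
\emph{Artificial Intelligence}, 79(2):327--339, 1995.

\bibitem{MM}
M.~Mar\'oti and R.~McKenzie.
Existence theorems for weakly symmetric operations.
\emph{Algebra Universalis}, 59:463--489, 2008.

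\bibitem{Pieper}
L.~Pieper.
Discrete temporal CSPs et al. arXiv:2610.21967, 2026.

\bibitem{Zhuk}
D.~Zhuk.
A proof of the CSP dichotomy conjecture.
\emph{Journal of the ACM}, 67(5), 2020.

\end{thebibliography}
\end{document}
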